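\documentclass[a4paper,12pt]{amsart}
\usepackage[left=2cm,top=2.5cm,right=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\F}{\mathcal{F}}
\newcommand{\om}{\omega}
\newcommand{\ze}{\zeta}
\numberwithin{equation}{section}

\title[Principal minors of Fourier matrices via partial fractions]
{Principal minors of Fourier matrices\\ via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caragea, Lee, Malikiosis and Pfander proved that the Fourier matrix of
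square-free order $pn$ has no zero principal minor if the Fourier matrix of
order $n$ has none in characteristic $p$. We give a short proof of the full
form of their theorem, by expanding a rational function in partial fractions
and counting roots of polynomials. Their explicit families of orders are then
derived from it.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\om_N=e^{-2\pi i/N}$, and let
$\F_N=(\om_N^{k\ell})_{0\le k,\ell\le N-1}$ be the \emph{Fourier matrix} of
order $N$. The study of its minors begins with a theorem of Chebotar\"ev,
see \cite{SL96}.

\begin{thm}\label{thm:cheb}
For a prime $p$, no minor of $\F_p$ vanishes.
\end{thm}

Questions on Riesz bases led to the following proposal for composite orders
\cite{CMN25,CL24}.

\begin{conj}\label{conj}
For square-free $N$, no principal minor of $\F_N$ vanishes.
\end{conj}

The conjecture has recently been disproved for $N=210$ \cite{CLMP26}. It does
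hold for many orders, by three theorems of Caragea, Lee, Malikiosis and
Pfander \cite[Theorems 1.3--1.5]{CLMP25}, which we reprove here. The first
concerns small multiples of a prime.

\begin{thm}\label{thm:small}
Let $n\in\{2,3,5,6,7\}$ and let $p\nmid n$ be a prime. Then no principal minor
of $\F_{pn}$ vanishes.
\end{thm}

The second is the main theorem, on which the other two rest. We write $\Fp$ for
an algebraic closure of $\FF_p$. The $n$-principal minors, recalled in
Definition~\ref{defn:minors}, include the principal ones.

\begin{thm}\label{thm:lift}
Let $N=pn$, where $p$ is a prime not dividing $n$. Suppose that, for some
$\ze\in\Fp$ of multiplicative order $n$, no principal minor of
$(\ze^{ab})_{a,b\in\ZZ_n}$ vanishes. Then no $n$-principal minor of $\F_N$
vanishes.
\end{thm}

The hypothesis says that the principal minors of $\F_n$ are non-zero in
characteristic $p$, and it is required for a single choice of $\ze$ only. For
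$n=1$ it holds trivially, and the conclusion is Theorem~\ref{thm:cheb}, which
we do not assume. Iteration gives the third theorem, in which $\varphi$ is
Euler's function.

\begin{thm}\label{thm:tower}
Let $p_1<\dots<p_k$ be primes, and put $P_j=p_1\cdots p_j$. If
\[
p_{j+1}>(P_j/2)^{P_j\varphi(P_j)/4}\qquad(1\le j<k),
\]
then no principal minor of $\F_{P_k}$ vanishes.
\end{thm}

Our contribution is the proof of Theorem~\ref{thm:lift}, and its idea is as
follows. A zero minor of $\F_N$ gives an exponential sum
$\ell\mapsto\sum_k c_k\om_N^{k\ell}$ with prescribed zeros. In characteristic
$p$, frequencies that agree modulo $n$ merge, and one obtains a sum
$\ell\mapsto\sum_a g_a(\ell)\ze^{a\ell}$, with polynomial coefficients $g_a$,
that has the same prescribed zeros. The coefficients of highest degree then
form a kernel vector of a principal submatrix of $(\ze^{ab})$.

\section{Related literature}\label{sec:literature}

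We know of two earlier approaches to Theorem~\ref{thm:lift}. The proof in
\cite{CLMP25} extends Tao's proof \cite{Tao05} of Theorem~\ref{thm:cheb}. After
a passage to a Kronecker product, it divides a generalized Vandermonde
determinant by the ordinary one, evaluates the quotient at repeated roots of
unity using a partial differential operator and a block determinant identity,
and takes norms. Wang and Zhang \cite{WZ26} localized the resulting formula
and observed that one prime ideal above $p$ is enough. They thereby settled
the orders $10p$ with $p\notin\{2,5,11\}$. The orders $70$ and $143$ had been
treated in \cite{GZW26}, and further products of two primes in \cite{EK25}.

The other approach, which is shorter and is the closest to ours, is due to
Loukaki \cite{Lo25}, who already considered $n$-principal minors. It builds on
Frenkel's proof \cite{Fr03} of Theorem~\ref{thm:cheb}, and Zhou \cite{Zh25}
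put it in a general form. One splits the indices by the Chinese remainder
theorem and scales a kernel vector so that it survives reduction modulo
$1-\om_p$. An induction then eliminates the residue classes in order of size.
Each step inverts a submatrix and applies Frenkel's lemma on multiple roots of
sparse polynomials, which is proved by a second induction. As written, these
arguments require $p$ to generate $\ZZ_n^*$; for general $p$ one would work
with the valuation at a prime ideal above $p$.

The proof below evaluates no determinant and needs no Kronecker product,
valuation, derivative or induction. The lemma on sparse polynomials and the
elimination of classes are together replaced by one comparison of the degree of
a polynomial with its number of roots.

Several ingredients are inherited. Reduction at $p$ goes back to Chebotar\"ev,
the merging of roots is the basis of \cite{Fr03}, and the grouping into residue
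classes comes from \cite{Lo25,CLMP25}. Theorem~\ref{thm:cheb} is also proved by
specialization to characteristic $p$ in \cite{GGI05,EKL17}. The determinant of
our system \eqref{eq:system} is, up to sign, the Jacobi--Trudi form of the
Vandermonde quotient used in \cite{EI76,Tao05,CLMP25}, although we do not need
this fact. The description of the coefficients of a rational function by
partial fractions is classical \cite[Chapter 4]{St12}. In deducing
Theorems~\ref{thm:small} and~\ref{thm:tower} we follow the plan of
\cite{CLMP25}, with a shorter case analysis.

\section{Background}

Throughout, $p$ is a prime, $n$ is a positive integer not divisible by $p$, and
$\ze\in\Fp$ has multiplicative order $n$. We represent $\ZZ_N$ by
$\{0,\dots,N-1\}$ and set $\deg 0=-\infty$.

\subsection{Fourier minors}

The submatrix of $A$ with rows in $K$ and columns in $L$ is denoted by
$A[K,L]$.

\begin{defn}\label{defn:minors}
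Let $n\mid N$. For $K\subseteq\ZZ_N$ and $a\in\ZZ_n$, put
$K_a=\{k\in K:k\equiv a \bmod n\}$. The minor $\det\F_N[K,L]$ is
\emph{principal} if $K=L$, and \emph{$n$-principal} if $|K_a|=|L_a|$ for every
$a\in\ZZ_n$.
\end{defn}

For non-empty $S\subseteq\ZZ_n$, let
\[
D_S(X)=\det(X^{ab})_{a,b\in S}\in\ZZ[X].
\]
The hypothesis of Theorem~\ref{thm:lift} is that $D_S(\ze)\ne0$ for all such
$S$. The next lemma is well known (compare \cite{Lo25,CLMP25}), and is used
only for Theorems~\ref{thm:small} and~\ref{thm:tower}.

\begin{lemma}\label{lem:complement}
If $D_S(\ze)=0$, then $S^c=\ZZ_n\setminus S$ is non-empty and
$D_{S^c}(\ze^{-1})=0$.
\end{lemma}

\begin{proof}
Choose a vector $v\ne0$ supported in $S$ such that $w=(\ze^{ab})_{a,b}\,v$
vanishes on $S$. Fourier inversion gives $(\ze^{-ab})_{a,b}\,w=nv\ne0$. Thus
$w$ is a non-zero vector supported in $S^c$, and its image under
$(\ze^{-ab})_{a,b}$ vanishes on $S^c$.
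\end{proof}

\subsection{Basic facts on cyclotomic integers}

We need only the isomorphism $\ZZ[\om_M]\cong\ZZ[X]/(\Phi_M)$, where $\Phi_M$
is the $M$-th cyclotomic polynomial, and the identity
$\Phi_{pn}(X)\Phi_n(X)=\Phi_n(X^p)$. The latter shows that
$\Phi_{pn}\equiv\Phi_n^{p-1}\pmod p$. Having order $n$, the element $\ze$ is a
root of $\Phi_n$, and therefore also of $\Phi_{pn}$. Hence, both for $M=n$ and
for $M=pn$, there is a ring homomorphism
\begin{equation}\label{eq:hom}
\ZZ[\om_M]\longrightarrow\Fp,\qquad \om_M\longmapsto\ze .
\end{equation}

\section{Proof of Theorem \ref{thm:lift} and consequences}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Write $\om=\om_N$, and suppose that the $n$-principal minor $\det\F_N[K,L]$ is
zero. Let $m=|K|=|L|$ and $m_a=|K_a|=|L_a|$. Since $p\nmid n$, the elements of
each $L_a$ are distinct modulo $p$. In particular, $m_a\le p$.

\smallskip
\emph{Passing to characteristic $p$.}
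Choose $c_k\in\CC$, not all zero, with $\sum_{k\in K}c_k\om^{k\ell}=0$ for all
$\ell\in L$. With $Q=\prod_{k\in K}(1-\om^kX)$, we have
\[
\sum_{\ell\ge0}\Big(\sum_{k\in K}c_k\om^{k\ell}\Big)X^\ell
=\sum_{k\in K}\frac{c_k}{1-\om^kX}=\frac{P}{Q},
\]
where $\deg P<m$, and $P\neq0$ because the poles $\om^{-k}$ are distinct.
Writing $[X^\ell]$ for the coefficient of $X^\ell$, we see that the system
\begin{equation}\label{eq:system}
[X^\ell]\,\frac{P}{Q}=0\qquad(\ell\in L)
\end{equation}
of $m$ linear equations in the $m$ coefficients of $P$ has determinant zero.
The entries of its matrix are $[X^\ell](X^j/Q)$, with $\ell\in L$ and
$0\le j<m$. They lie in $\ZZ[\om]$, since $Q(0)=1$. The homomorphism
\eqref{eq:hom} sends them to the entries of the corresponding system for
\[
\overline Q=\prod_{a\in\ZZ_n}(1-\ze^aX)^{m_a},
\]
whose determinant is therefore zero as well. So there is a non-zero
$R\in\Fp[X]$ with $\deg R<m$ such that
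$R/\overline Q=\sum_{\ell\ge0}u_\ell X^\ell$ has $u_\ell=0$ for all
$\ell\in L$.

\smallskip
\emph{Partial fractions.}
The proper fraction $R/\overline Q$ is a linear combination of the series
\[
\frac1{(1-\ze^aX)^{j+1}}
=\sum_{\ell\ge0}\frac{(\ell+1)\cdots(\ell+j)}{j!}\,\ze^{a\ell}X^\ell
\qquad(a\in\ZZ_n,\ 0\le j<m_a),
\]
where $j!$ is invertible because $j<p$. Hence there are polynomials
$g_a\in\Fp[T]$, not all zero, with
\begin{equation}\label{eq:quasi}
u_\ell=\sum_{a\in\ZZ_n}g_a(\ell)\,\ze^{a\ell}\quad(\ell\ge0),
\qquad \deg g_a<m_a .
\end{equation}

\smallskip
\emph{Counting roots.}
Let $d=\max_a\deg g_a$, let $v_a$ be the coefficient of $T^d$ in $g_a$, and let
$S=\{a\in\ZZ_n:m_a>d\}$. The vector $v$ is non-zero and supported in $S$. For
$b\in S$, the polynomial $\sum_a\ze^{ab}g_a(T)$ has degree at most $d$, and by
\eqref{eq:quasi} its value at each $\ell\in L_b$ is $u_\ell=0$. It thus has
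$m_b>d$ distinct roots in $\FF_p$, so it is the zero polynomial. Its
coefficient of $T^d$ gives
\[
\sum_{a\in S}\ze^{ab}v_a=0\qquad(b\in S).
\]
Therefore $D_S(\ze)=0$, contrary to the hypothesis.
\end{proof}

Both applications use the theorem in the following form.

\begin{cor}\label{cor:half}
If $\F_{pn}$ has a zero principal minor, then $D_S(\ze)=0$ for some
$\ze\in\Fp$ of order $n$ and some $S\subseteq\ZZ_n$ with $1\le|S|\le n/2$.
\end{cor}

\begin{proof}
Fix any $\ze$ of order $n$. By Theorem~\ref{thm:lift}, $D_S(\ze)=0$ for some
non-empty $S$. If $|S|>n/2$, use Lemma~\ref{lem:complement} to replace
$(S,\ze)$ by $(S^c,\ze^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
The order $14$ is covered by $(n,p)=(2,7)$, so we may assume that
$(n,p)\ne(7,2)$. By Corollary~\ref{cor:half}, it is enough to show that
$D_S(\ze)\ne0$ for every $\ze$ of order $n$ and every $S$ of size $r$ with
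$1\le r\le n/2$. Translating $S$ multiplies the rows and columns of
$(\ze^{ab})_{a,b\in S}$ by powers of $\ze$, and negating $S$ only reorders
them. We may therefore use both operations freely.

If $S=\{0,s,\dots,(r-1)s\}$ with $s\geq1$ and $(r-1)s<n$, then $D_S(\ze)$ is
the Vandermonde determinant with nodes $\ze^{js^2}$, $0\le j<r$. These are
distinct: as $n$ is square-free, $n\mid js^2$ implies $n\mid js$, which is
impossible for $0<j<r$. This settles $r\le2$, and also $r=3$ when two of the
three cyclic gaps of $S$ are equal.

In the remaining case $r=3$, $n\in\{6,7\}$, and the gaps are $1$, $2$ and
$n-3$. We may then take $S=\{0,1,3\}$, for which
\[
D_S(\ze)=(\ze-1)(\ze^9-1)-(\ze^3-1)^2
=\ze(\ze-1)(\ze^2-1)(\ze^3-1)(1+\ze+\ze^3).
\]
Only the last factor could vanish. For $n=6$ it equals $\ze$. For $n=7$ we have
$p\neq2$ and
\[
(1+\ze+\ze^3)(1+\ze^{-1}+\ze^{-3})=2+\sum_{j=0}^6\ze^j=2\ne0.\qedhere
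\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
We use induction on $k$. The case $k=1$ follows from Theorem~\ref{thm:lift}
with $n=1$. For $k>1$, put $n=P_{k-1}$ and $p=p_k$. Suppose that $\F_{pn}$ has
a zero principal minor, take $\ze$ and $S$ from Corollary~\ref{cor:half}, and
let $r=|S|$. By the induction hypothesis $D_S(\om_n)\neq0$, so its norm
\[
\Delta=\prod_{t\in\ZZ_n^*}D_S(\om_n^t)
\]
is a non-zero integer. The homomorphism \eqref{eq:hom} with $M=n$ sends the
factor $D_S(\om_n)$ to zero, whence $p\mid\Delta$. By Hadamard's inequality,
an $r\times r$ determinant with entries of modulus one has modulus at most
$r^{r/2}$. Thus
\[
p\le|\Delta|\le r^{r\varphi(n)/2}\le(n/2)^{n\varphi(n)/4},
\]
which contradicts the assumption on $p_k$.
\end{proof}

\begin{rem}
For a given minor, the proof of Theorem~\ref{thm:lift} uses $D_S(\ze)\ne0$ only
for the non-empty level sets $S=\{a:m_a>d\}$, $d\geq0$, and $\ze$ may depend on
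the minor. It therefore also proves the refinement of Wang and Zhang
\cite[Lemma 4.1]{WZ26}. If all level sets are arithmetic progressions with step
coprime to $n$, the corresponding $D_S(\ze)$ are non-zero Vandermonde
determinants up to roots of unity. This gives the final theorem of
\cite{CLMP25}, on arithmetic $n$-principal minors.
\end{rem}

\end{document}
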